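\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{conventions*}{Notational Conventions}

\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}

\title[Initial subgroups of the surreal numbers]{Initial subgroups of the
surreal numbers: a short proof of the Ehrlich--Kaplan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{EK}, Ehrlich and Kaplan determined which ordered abelian groups are
isomorphic to initial subgroups of Conway's ordered field $\No$, that is, to
subgroups containing all predecessors of their members in the surreal number
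tree. We give a short proof of their theorem that uses only Conway's
recursive formulas and his normal form. One cut formula for the numbers
$r\omega^y$ serves for both implications, and the transfinite construction
of a chain of submodules is no longer needed. The characterizations of the
initial subdomains and initial subfields of $\No$ follow.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The surreal numbers of J.~H.~Conway \cite{CO} form both an ordered field
$\No$ and a full binary tree. The two structures are closely linked, since
each sum and each product is defined as the simplest number satisfying
certain inequalities. It is therefore natural to ask which algebraic
systems occur in $\No$ as \emph{initial} subsystems, those closed under
passage to predecessors in the tree.

Ehrlich answered this question for ordered fields in
\cite[Theorem 18]{EH5}. For groups, where one cannot divide, the answer is
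more delicate. It is the main theorem of Ehrlich and Kaplan's paper
\cite[Theorem 1]{EK}:

\vspace{5pt}
\noindent
\emph{An ordered abelian group has an initial copy in $\No$ exactly when it
can be realized as a truncation closed, cross sectional group of power
series whose exponents form an initial subclass of $\No$, whose coefficient
groups are initial in $\bR$, and whose coefficient group at $y$ contains
the dyadic rationals whenever $y$ is a right predecessor of an exponent.}
\vspace{5pt}

The only earlier proof we know is that of \cite{EK}.\footnote{Our numbering
and our comparisons refer to the arXiv version of \cite{EK}.} It well-orders
the exponents, well-orders a class of generators for each exponent, and
builds the group as the union of a doubly indexed chain of initial
submodules. Five kinds of generator are adjoined by separate arguments. The
simplicity relations required for this, and for the converse, are drawn
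from Ehrlich's analysis of the surreal number tree
\cite[Theorems 3.13, 3.16 and 3.18]{EH7}, from
\cite[Theorems 6, 11 and 15]{EH5}, and from Gonshor's
\cite[Lemma 5.8(a)]{GO}.

The proof given here needs none of those results. It rests on two
observations. First, the product formula yields one representation of
$r\omega^y$ that is valid for every positive real $r$ and every surreal $y$
(Lemma~\ref{term}). It shows that the conditions of the theorem are
necessary, and the same conditions place its options in the group. Second,
the largest initial subclass of any subgroup of $\No$ is again a group
(Lemma~\ref{core}). Sufficiency can therefore be proved first for single
terms and then by induction on the length of a series, with no generators
and no intermediate submodules. The use of the largest initial subclass is
borrowed from Fornasiero \cite[\S3.1]{F}. As in \cite{EH5} and \cite{EK},
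membership is tested by representing a number as a cut. What we add is the
uniform formula and the arrangement of the argument around it.

In \S\S2--4 we recall the standard facts we assume and prove four lemmas.
The theorem is proved in \S5, and its analogs for ordered domains and
ordered fields are deduced in \S6. We work in NBG, so groups and classes of
exponents may be proper classes.

\section{Preliminaries I: The surreal number tree and its arithmetic}

Following \cite{GO}, we take $\No$ to be the class of sequences of the signs
$-$ and $+$ indexed by ordinals, ordered lexicographically with
$-<\text{undefined}<+$. We write $x<_s y$, and call $x$ a
\emph{predecessor} of $y$ or \emph{simpler} than $y$, if $x$ is a proper
initial segment of $y$. The length of $x$ is its \emph{tree-rank}
$\rho(x)$. A subclass of $\No$ is \emph{initial} if it contains the
predecessors of each of its members.

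\begin{conventions*}
The sets of predecessors of $x$ lying below $x$ and above $x$ are denoted
$L_{s(x)}$ and $R_{s(x)}$, and $x^L$ and $x^R$ range over these two sets.
If $L<R$ are sets of surreal numbers, $\{L\mid R\}$ is the number strictly
between $L$ and $R$ that is $\le_s$ every number strictly between them.
The members of $L$ and $R$ are the left and right \emph{options} of this
representation. The letter $n$ ranges over the positive integers.
\end{conventions*}

The next proposition is read off from the lexicographic order.

\begin{proposition}[{\cite[Chapter 2]{GO}}]\label{tree}
{\rm(i)} $x=\{x^L\mid x^R\}$ for all $x$.
{\rm(ii)} If $y\le_s z$, then $y^L<z<y^R$ for all $y^L$ and $y^R$.
{\rm(iii)} For each $z$, the class $\{x: z\le_s x\}$ is convex.
\end{proposition}

\begin{proposition}[{\cite[Chapter 1]{CO}, \cite[Chapter 3]{GO}}]
\label{field}
$\No$ is an ordered field in which $-x$ is obtained by reversing the signs
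of $x$. If $x=\{a\mid b\}$ and $y=\{p\mid q\}$ are any representations,
with $a,b,p,q$ ranging over their options, then
\begin{align*}
x+y&=\{a+y,\ x+p\mid b+y,\ x+q\},\\
xy&=\{ay+(x-a)p,\ by-(b-x)q\mid ay+(x-a)q,\ by-(b-x)p\}.
\end{align*}
\end{proposition}

The reals form a subfield $\bR$ of $\No$, and every predecessor of a real
belongs to the ring $\bD$ of dyadic rationals \cite[Chapter 4]{GO}. If $r$
is a positive real, then $0\in L_{s(r)}$ and no predecessor of $r$ is
negative. The number $2^{-n}$ is a plus followed by $n$ minuses. Thus $0$
is the only left predecessor of $1$ and of $2^{-n}$, and $1$ has no right
predecessor.

\section{Preliminaries II: Conway names}

Write $x\prec y$ if $n|x|<|y|$ for all $n$. Conway defines $\omega^y$
recursively as $\{P_y\mid Q_y\}$, where
\[
P_y=\{0\}\cup\{n\omega^{y^L}\},\qquad Q_y=\{2^{-n}\omega^{y^R}\}.
\]
One has $\omega^y>0$, $\omega^0=1$ and $\omega^{y+z}=\omega^y\omega^z$, and
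$\omega^y\prec\omega^z$ whenever $y<z$ \cite[Chapter 3]{CO}. By
Proposition~\ref{tree}(ii), it follows that
\begin{equation}\label{size}
p\prec\omega^z\prec q\qquad\text{whenever $y\le_s z$, $p\in P_y$ and
$q\in Q_y$.}
\end{equation}

For an ordered class $\Gamma$, let $\bR((t^\Gamma))_{\On}$ be the
lexicographically ordered group of series
$\sum_{\alpha<\beta}r_\alpha t^{y_\alpha}$, where $\beta$ is an ordinal,
the $y_\alpha\in\Gamma$ are strictly decreasing, and the $r_\alpha$ are
nonzero reals. It is an ordered domain if $\Gamma$ is an ordered monoid,
and an ordered field if $\Gamma$ is an ordered abelian group. The
\emph{truncations} of such a series are its partial sums over
$\alpha<\sigma$, for $\sigma\le\beta$. A subgroup $G$ is \emph{truncation
closed} if it contains all truncations of its members, and \emph{cross
sectional} if it contains $t^y$ for every $y\in\Gamma$. Its
\emph{$y$-coefficient group} is $\bR_y=\{r\in\bR: rt^y\in G\}$.

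\begin{proposition}[{\cite[pages 31--33]{CO}, \cite[Chapter 5]{GO}}]
\label{names}
Each surreal number has a unique normal form, or \emph{Conway name},
$\sum_{\alpha<\beta}r_\alpha\omega^{y_\alpha}$, and replacing $\omega$ by
$t$ gives an isomorphism of ordered fields from $\No$ onto
$\bR((t^{\No}))_{\On}$.
\end{proposition}

We identify the two fields by this isomorphism. Given
$x=\sum_{\alpha<\beta}r_\alpha\omega^{y_\alpha}$, we call $\beta$ the
\emph{length} of the name of $x$, and we write
\[
u_\alpha=r_\alpha\omega^{y_\alpha},\qquad
x_\sigma=\sum\nolimits_{\alpha<\sigma}u_\alpha
\]
for its \emph{terms} and truncations. The \emph{leading term} is $u_0$. We
shall use Conway's definition of a sum of limit length:
\begin{equation}\label{def}
\parbox{0.82\textwidth}{if $\sigma$ is a limit ordinal, then
$\sum_{\alpha<\sigma}u_\alpha\le_s z$ for every $z$ whose name begins with
the terms $(u_\alpha)_{\alpha<\sigma}$.}
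\end{equation}

Our first lemma is the formula on which both halves of the proof depend.
For $r=1$ it is the definition of $\omega^y$. For nonintegral $r$ it
corresponds to the formulas of \cite[Lemma 5.8(a)]{GO} and
\cite[Lemma 1(ii),(iii)]{EK}.

\begin{lemma}\label{term}
For every positive real $r$ and every $y\in\No$,
\begin{equation}\label{cut}
r\omega^y=\{\,r^L\omega^y+p\ \mid\ r^R\omega^y-p,\ \ q\,\},
\end{equation}
where $p$ ranges over $P_y$ and $q$ over $Q_y$.
\end{lemma}

\begin{proof}
Put $m=\omega^y$. Since $p\prec m\prec q$, the number $rm$ lies between the
left and right options of \eqref{cut}. Let $x$ be any number between them.
By Proposition~\ref{field},
\begin{align*}
rm=\{\,&r^Lm+(r-r^L)p,\ \ r^Rm-(r^R-r)q\ \mid\\
&r^Lm+(r-r^L)q,\ \ r^Rm-(r^R-r)p\,\}.
\end{align*}
We show that $x$ also lies between these options, which gives $rm\le_s x$.

For real $c>0$, each $cp$ is at most some member of $P_y$, and each $cq$ is
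at least some member of $Q_y$. Hence, for all such $c$,
\[
r^Lm+cp<x,\qquad x<cq\le r^Lm+cq,\qquad x<r^Rm-cp.
\]
This disposes of the first, third and fourth families of options. The
options in the second family are negative, because $m\prec q$, whereas
$x>0$, because $0$ is a left option of \eqref{cut}.
\end{proof}

The following relations are essentially known; compare
\cite[Theorem 11]{EH5} and \cite[Lemma 1(i),(iv)]{EK}. We obtain them
together by locating a number in a cut, a method also used in
\cite[\S2.2]{EK2}.

\begin{lemma}\label{simpler}
Suppose $x$ has leading term $c\omega^z$, where $c>0$. Then:
\begin{enumerate}
\item[(a)] $r\omega^z\le_s x$ for every positive $r\le_s c$;
\item[(b)] $\omega^y\le_s x$ for every $y\le_s z$;
\item[(c)] $2^{-n}\omega^y\le_s x$ for every $y\in R_{s(z)}$ and every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion has the form $r\omega^y\le_s x$ with $y\le_s z$. By
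\eqref{size}, $p\prec x\prec q$ and $p\prec\omega^y$ for all $p\in P_y$ and
$q\in Q_y$. In particular $x<q$, so by Lemma~\ref{term} it is enough to
check that
\[
r^L\omega^y+p<x<r^R\omega^y-p.
\]
In (a) this holds because $y=z$ and $r^L<c<r^R$. In (b) and (c) the only
$r^L$ is $0$, so the left inequality says that $p<x$, which is true. In (b)
there is no $r^R$. In (c) the right inequality holds because $r^R>0$ and
$x\prec\omega^y$.
\end{proof}

For names of limit length we use a variant of the formula in
\cite[Theorem 15]{EH5}. Its options lie in the group generated by the
proper truncations, so they are available even when the coefficient groups
are cyclic.

\begin{lemma}\label{limit}
If the name of $x$ has limit length $\beta$, then
\[
x=\bigl\{\,x_{\mu+1}-|u_\mu|\ \bigm|\ x_{\mu+1}+|u_\mu|\,\bigr\},
\]
where $\mu$ ranges over the ordinals below $\beta$.
\end{lemma}

\begin{proof}
The number $x$ lies between these options, since $x-x_{\mu+1}\prec u_\mu$.
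If $z$ also lies between them, then for each $\mu<\beta$,
\[
|z-x_{\mu+1}|\le|z-x_{\mu+2}|+|u_{\mu+1}|<2|u_{\mu+1}|\prec u_\mu.
\]
So the name of $z$ begins with $(u_\alpha)_{\alpha\le\mu}$ for each
$\mu<\beta$, and $x\le_s z$ by \eqref{def}.
\end{proof}

\section{Preliminaries III: The largest initial subclass of a group}

The largest initial subclass of a class $A\subseteq\No$ is
\[
I(A)=\{x\in\No: z\in A\text{ for all }z\le_s x\}.
\]
Our last lemma is due in substance to Fornasiero
\cite[Lemma 3.7 and Corollary 3.10]{F}, and is related to
\cite[Theorem 6]{EH5}. We include its proof.

\begin{lemma}\label{core}
Let $A$ be a subgroup of $\No$ and let $I=I(A)$.
\begin{enumerate}
\item[(a)] If $x=\{L\mid R\}\in A$ and $L\cup R\subseteq I$, then $x\in I$.
\item[(b)] $I$ is a subgroup of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z<_s x$; by symmetry, assume $z<x$. As $z$ is simpler than $x$,
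it does not lie between $L$ and $R$, so $z\le l<x$ for some $l\in L$. By
Proposition~\ref{tree}(iii), $z\le_s l$. Since $l\in I$, we have $z\in A$.

(b) Clearly $0\in I$, and $-I=I$ because negation preserves $\le_s$. For
$x,y\in I$ we prove $x+y\in I$ by induction on the pair
$(\rho(x),\rho(y))$, ordered lexicographically. The predecessors of $x$ and
$y$ are in $I$, so by the induction hypothesis so are all the options of
\[
x+y=\{x^L+y,\ x+y^L\mid x^R+y,\ x+y^R\}.
\]
Since $x+y\in A$, part (a) applies.
\end{proof}

\section{Initial subgroups of $\No$}

We can now prove the theorem. In condition (iii), the tree structure on
$\Gamma$ is the one supplied by the isomorphism in condition (i).

\begin{theorem}[Ehrlich--Kaplan {\cite[Theorem 1]{EK}}]\label{groups}
For an ordered abelian group $H$, the following are equivalent.
\begin{enumerate}
\item[(1)] $H$ is isomorphic to an initial subgroup of $\No$.
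\item[(2)] For some ordered class $\Gamma$, $H$ is isomorphic to a
truncation closed, cross sectional subgroup $G$ of $\bR((t^\Gamma))_{\On}$
such that
\begin{enumerate}
\item[(i)] $\Gamma$ is order-isomorphic to an initial subclass of $\No$;
\item[(ii)] $\bR_y$ is an initial subgroup of $\bR$ for each $y\in\Gamma$;
\item[(iii)] $\bD\subseteq\bR_y$ whenever $x,y\in\Gamma$ and
$y\in R_{s(x)}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $A$ is an initial subgroup of $\No$, and let
$\Gamma=\{y:\omega^y\in A\}$. By Lemma~\ref{simpler}(a),(b) and closure
under negation, if a member of $A$ has leading term $c\omega^z$, then
$c\omega^z\in A$ and $z\in\Gamma$.

Let $x\in A$. We show by induction that each truncation $x_\sigma$ is in
$A$, starting from $x_0=0$. If $x_\sigma\in A$ and $x_\sigma\ne x$, then
$u_\sigma$ is the leading term of $x-x_\sigma\in A$. Hence $u_\sigma\in A$,
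$y_\sigma\in\Gamma$, and $x_{\sigma+1}=x_\sigma+u_\sigma\in A$. If $\sigma$
is a limit ordinal, then $x_\sigma\le_s x$ by \eqref{def}, so
$x_\sigma\in A$. Thus $A$ is a truncation closed subgroup of
$\bR((t^\Gamma))_{\On}$, and it is cross sectional by the definition of
$\Gamma$.

Now apply Lemma~\ref{simpler} to the positive terms $c\omega^z$ that belong
to $A$. Part (b) shows that $\Gamma$ is initial. Part (a), with closure
under negation, shows that each group $\bR_z$ is initial. Part (c) shows
that if $z\in\Gamma$ and $y\in R_{s(z)}$, then the group $\bR_y$ contains
every $2^{-n}$, and so contains $\bD$. This proves that (1) implies (2).

For the converse, let $G$ be as in (2). Relabeling the exponents by means
of (i), we may assume that $\Gamma$ is an initial subclass of $\No$, so
that $G$ is a subgroup of $\No$. By Lemma~\ref{core}(b), $I=I(G)$ is a
group. We must show that $I=G$.

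We first show that $r\omega^y\in I$ for all $y\in\Gamma$ and $r\in\bR_y$,
by induction on the pair $(\rho(y),\rho(r))$, ordered lexicographically.
Since $I$ is a group and $\rho(-r)=\rho(r)$, we may assume $r>0$. By (i),
$y^L,y^R\in\Gamma$. Moreover,
\[
r^L,r^R\in\bR_y,\qquad n\in\bR_{y^L},\qquad 2^{-n}\in\bR_{y^R},
\]
by (ii), by cross sectionality, and by (iii), respectively. The induction
hypothesis therefore puts $r^L\omega^y$, $r^R\omega^y$ and all members of
$P_y\cup Q_y$ in $I$. So the group $I$ contains every option of
\eqref{cut}, and $r\omega^y\in I$ by Lemma~\ref{core}(a).

Finally, we show that each $x\in G$ is in $I$, by induction on the length
$\beta$ of its name. For $\sigma<\beta$ we have $x_\sigma\in G$, so
$x_\sigma\in I$ by the induction hypothesis. Also
$u_\sigma=x_{\sigma+1}-x_\sigma\in G$, so $u_\sigma\in I$ by the preceding
paragraph. If $\beta=0$, then $x=0\in I$. If $\beta=\sigma+1$, then
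$x=x_\sigma+u_\sigma\in I$. If $\beta$ is a limit ordinal, then $I$
contains every option in Lemma~\ref{limit}, and $x\in I$ by
Lemma~\ref{core}(a). Hence $G=I$ is initial.
\end{proof}

\begin{remark*}
As in \cite{EK}, the isomorphisms are the canonical ones. A subgroup $A$ of
$\No$ is itself initial if and only if its Conway names form a group as in
(2), with $\Gamma=\{y:\omega^y\in A\}$ and with the identity map in (i).
\end{remark*}

\section{Initial subdomains and subfields of $\No$}

Since the identification in Proposition~\ref{names} respects products, the
companion results \cite[Theorem 2]{EK} and \cite[Theorem 18]{EH5} follow
from the proof just given.

\begin{theorem}\label{domains}
An ordered domain has an initial copy in $\No$ if and only if it is
isomorphic to a truncation closed, cross sectional subdomain of some
$\bR((t^\Gamma))_{\On}$, where the ordered monoid $\Gamma$ is isomorphic to
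an initial submonoid of $\No$ and conditions {\rm(ii)} and {\rm(iii)} of
Theorem~\ref{groups} hold.
\end{theorem}

\begin{proof}
If $A$ is an initial subdomain of $\No$, then $\Gamma=\{y:\omega^y\in A\}$
is a monoid, because $\omega^0=1$ and $\omega^{y+z}=\omega^y\omega^z$. The
first half of the proof of Theorem~\ref{groups} gives the other conditions.
Conversely, relabeling the exponents by an isomorphism of ordered monoids
preserves products. The initial subgroup obtained in the second half of
that proof is therefore a subdomain isomorphic to the given one.
\end{proof}

\begin{remark*}
In \cite[Theorem 2]{EK} the $\bR_y$ are called coefficient domains. They
should be understood as groups, since for $y\neq0$ they need not be closed
under multiplication. For example,
\[
\bZ\oplus\bigoplus_{n\ge1}(\bD+\bD\pi+\dots+\bD\pi^n)\,\omega^n
\]
is a subdomain of $\No$ with $\Gamma=\bN$ and $\bR_1=\bD+\bD\pi$, and it is
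initial by the previous remark.
\end{remark*}

\begin{corollary}
An ordered field has an initial copy in $\No$ if and only if it is
isomorphic to a truncation closed, cross sectional subfield of some
$\bR((t^\Gamma))_{\On}$, where the ordered group $\Gamma$ is isomorphic to
an initial subgroup of $\No$.
\end{corollary}

\begin{proof}
For an initial subfield, the monoid $\Gamma$ in the preceding proof is a
group, since $\omega^{-y}=1/\omega^y$. Conversely, every coefficient group
of a cross sectional subfield contains $\bD$, and hence contains every
predecessor of every real. Conditions (ii) and (iii) therefore hold, and
Theorem~\ref{domains} applies.
\end{proof}

\end{document}
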